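\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Basepoint dependence of rotor-routing\\ on nonplanar ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
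\maketitle

\begin{abstract}
Each vertex of a ribbon graph $G$ determines a rotor-routing action of the sandpile group $\Pic^0(G)$ on the spanning trees of $G$. Chan, Church, and Grochow proved that these actions all coincide exactly when $G$ is planar. For every simple ribbon graph, we determine which individual elements of $\Pic^0(G)$ act independently of the basepoint. If $G$ is 2-connected and nonplanar, only the identity does. We also study the permutation group generated by all the actions. Once each edge of a 2-connected nonplanar ribbon graph is subdivided at least three times, this group contains the product of the alternating groups on the parts of an explicit partition that it preserves. If the graph has one face, it contains every even permutation of the spanning trees.
\end{abstract}

\section{Introduction}
A connected graph $G$ has as many spanning trees as its sandpile group $\Pic^0(G)$ has elements. Rotor-routing explains this equality by a group action. Suppose that $G$ is a \emph{ribbon graph}, so that the edges around each vertex are cyclically ordered, and choose a basepoint vertex $r$. Holroyd \emph{et al.}~\cite{rotor} associate to each $D\in\Pic^0(G)$ a permutation $D_r$ of the set $\T$ of spanning trees, and these permutations form a free and transitive action. Answering a question of Ellenberg, Chan, Church, and Grochow \cite[Theorem~2]{CCG} showed that the action is the same for all $r$ if and only if the ribbon graph is planar.

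The planar action is now well understood. It agrees with the Bernardi action \cite{BW}, it can be defined without a basepoint \cite{KLT}, and it is essentially the only action compatible with deletion and contraction \cite{GM}. For simple nonplanar ribbon graphs, it is known that the rotor-routing and Bernardi actions differ at some vertex \cite{Ding,SW}. In any genus, the rotor-routing actions together with the underlying graph determine the genus \cite{McD}, and T\'othm\'er\'esz \cite{Tot26} has shown that they all come from one canonical action on Eulerian tours, which gives a new proof of the theorem of \cite{CCG}.

For a nonplanar graph, that theorem provides one class $D$ whose action depends on the basepoint. But the classes whose action does not depend on it form a subgroup, and this subgroup might be large. If $G$ is a big planar graph with one small handle attached, one might expect much of $\Pic^0(G)$ to go on acting canonically.

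\begin{question}\label{q:intro}
Which elements of $\Pic^0(G)$ act independently of the basepoint? More generally, what structure on $\T$ is respected by the actions at all basepoints?
\end{question}

Our main theorem answers the first question for all simple graphs. The group $\Pic^0(G)$ is the direct sum of the groups $\Pic^0(B)$, where $B$ ranges over the blocks of $G$. Call a block \emph{inessential} if each of its cycles separates the surface of $G$, and \emph{essential} otherwise.

\begin{theorem}\label{thm:main}
Let $G$ be a connected simple ribbon graph. A class $D\in\Pic^0(G)$ acts on $\T$ independently of the basepoint if and only if
\[D\in\bigoplus_{B\text{ inessential}}\Pic^0(B).\]
\end{theorem}

For 2-connected graphs, basepoint-independence is therefore all or nothing. Let $\Gamma\le\Sym(\T)$ be the group generated by the permutations $D_r$, for all $D$ and all $r$.

\begin{corollary}\label{cor:main}
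Let $G$ be a 2-connected simple ribbon graph. If a single nonzero class acts independently of the basepoint, then $G$ is planar. Moreover, if $G$ is nonplanar, then no permutation of $\T$ other than the identity commutes with all of $\Gamma$.
\end{corollary}

The second half of Question~\ref{q:intro} asks how large $\Gamma$ is. There is one general constraint. In Section~\ref{sec:reversal} we define a homomorphism from the first homology of the surface to $\Pic^0(G)$; let $H$ be its image. The orbits of $H$ on $\T$ do not depend on the basepoint, and we call them \emph{fibres}. The group $\Gamma$ permutes the fibres through a free and transitive action of $\Pic^0(G)/H$. We show that after a bounded amount of subdivision, there is no other constraint apart from signs.

\begin{theorem}\label{thm:alt}
Let $G$ be obtained from a 2-connected nonplanar ribbon graph, with multiple edges allowed, by subdividing each edge at least three times. Then $\Gamma$ contains the direct product $\prod_F\Alt(F)$, taken over all fibres $F$. If $G$ has only one face, then $\Gamma$ is $\Alt(\T)$ or $\Sym(\T)$.
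\end{theorem}

On the way we find all $\Gamma$-invariant partitions of $\T$ for a wider class of graphs, which includes every 2-connected simple trivalent ribbon graph (Proposition~\ref{prop:partitions}). The proof of Theorem~\ref{thm:alt} uses a theorem of Li \cite{Li} that depends on the classification of finite simple groups. Our other results do not.

Neither theorem holds for arbitrary multigraphs. Take two vertices $x,y$ joined by $n$ edges, with the same cyclic order at both. Then $\Pic^0(G)=\Z/n\Z$ and $D_x=(-D)_y$. For $n=4$ the graph is nonplanar, yet the class of order two acts independently of the basepoint. For $n=5$ there is one face, yet $\Gamma$ is cyclic. We do not settle Question~\ref{q:intro} for multigraphs. We also leave open whether the conclusion of Theorem~\ref{thm:alt} holds for every 2-connected simple ribbon graph, and whether agreement at just two basepoints suffices in Corollary~\ref{cor:main}.

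The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:reversal} we refine the notion of reversibility from \cite{CCG} by attaching to each cycle $C$ a \emph{reversal class} $\varphi(C)\in\Pic^0(G)$. If $D$ acts independently of the basepoint, then for each edge $e$ it preserves the set of trees in which the fundamental cycle of $e$ has nonzero reversal class.

The main new idea is in Section~\ref{sec:walls}. We regard $\Pic^0(G)$ as a discrete torus, in which the trees containing $e$ form a \emph{wall}. If a translation preserves a connected set that avoids the wall, then it has no component transverse to the wall. This gives information about $D$ without any need to compute its action.

Finally, we must produce such a connected set. This is a problem about rerouting paths on a surface, which we solve in Section~\ref{sec:rerouting}. Section~\ref{sec:alternating} applies the same method to invariant partitions and proves Theorem~\ref{thm:alt}.

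\section{Definitions and notation}
Graphs are finite, connected, and loopless. We call a graph \emph{2-connected} if it has a cycle and no cut vertex. A \emph{dart} is an oriented edge, and $\ov d$ is the reverse of the dart $d$. In a ribbon graph the darts with a given tail are cyclically ordered, and $d^+$ and $d^-$ denote the successor and predecessor of $d$. Paths and cycles are oriented and have no repeated vertices. We treat them as sums of darts, with $\ov d=-d$, so that cycles belong to $H_1(G)=H_1(G;\Z)$. For $T\in\T$, let $\gamma_T(u,v)$ be the path in $T$ from $u$ to $v$. A dart $f$ from $u$ to $v$ outside $T$ has \emph{fundamental cycle} $C_f(T)=f-\gamma_T(u,v)$.

\para{The sandpile group} Let $\Div^0(G)$ be the group of integer combinations of vertices whose coefficients sum to zero. For a dart $d$ from $u$ to $v$, put $\partial d=u-v$. Let $\Delta v$ be the sum of $\partial d$ over the darts with tail $v$, and for a function $h$ on the vertices put $\Delta h=\sum_v h(v)\Delta v$. We abbreviate
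\[A=\Pic^0(G)=\Div^0(G)/\langle\Delta v: v\in V(G)\rangle.\]

Any divisor representing $D\in A$ equals $\Delta h$ for a rational function $h$, unique up to a constant. For a dart $e$ from $y$ to $x$, the number
\[\langle D,e\rangle=h(y)-h(x)\in\Q/\Z\]
depends only on the class $D$, and $D=0$ exactly when all these numbers vanish. If a divisor is supported on a block $B$, we can find $h$ on $B$ and extend it to be constant on each other block. Hence the component of an arbitrary $D\in A$ in the summand $\Pic^0(B)$ is zero if and only if $\langle D,e\rangle=0$ for every $e$ in $B$.

\para{The rotor-routing action} A \emph{rotor configuration} with root $r$ assigns to each vertex $v\ne r$ a dart $\rho[v]$ with tail $v$. Orienting a tree $T$ towards $r$ gives a configuration $T_r$. A chip at $v\neq r$ takes a step by replacing $\rho[v]$ with $\rho[v]^+$ and moving along this new dart. If we start from $T_r$ with a chip at $v$, the chip eventually reaches $r$, and the rotors then form a spanning tree $(v-r)_r(T)$. These operations define a free and transitive action $T\mapsto D_r(T)$ of $A$ on $\T$ \cite[\S3]{rotor}.

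\para{Cycles on the surface} Let $\Sigma$ be the closed oriented surface determined by $G$, and let $C$ be a cycle. A dart with tail on $C$ whose edge is not in $C$ is \emph{on the right} of $C$ if it comes after the outgoing edge of $C$ and before the incoming edge. Otherwise it is \emph{on the left}. As in \cite{CCG}, a \emph{witness} for $C$ is a path that leaves $C$ on one side, returns on the other, and is otherwise disjoint from $C$; here its two ends are allowed to coincide. A witness of length one is a \emph{crossing chord}. A cycle is \emph{separating} if it has no witness, or equivalently if it is zero in $H_1(\Sigma)$. Thus $G$ is planar exactly when all its cycles are separating.

Let $R$ be the set of darts on the right of $C$, and put $\iota_C(d)=1_R(d)-1_R(\ov d)$. Pushing $C$ slightly to the right shows that, with a suitable sign convention, the intersection number of $C$ with a cycle $W$ is
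\[C\cdot W=\sum_{d\in W}\iota_C(d).\]
The intersection form is alternating and unimodular on the quotient $H_1(\Sigma)$ of $H_1(G)$.

\para{Cycles in 2-connected graphs} A \emph{$C$-path} joins two distinct vertices of $C$ and shares no other vertex and no edge with $C$. Together with the two arcs of $C$ it forms two cycles, whose difference is $C$.

\begin{lemma}\label{lem:ears}
Let $C$ be a cycle in a 2-connected graph $G$. Then $H_1(G)$ is generated by $C$ and the cycles formed by $C$-paths. If $\psi$ is a nonzero homomorphism from $H_1(G)$ to an abelian group, then every edge lies on a cycle on which $\psi$ is nonzero.
\end{lemma}
\begin{proof}
A cycle with at least two vertices on $C$ is made of $C$-paths and edges of $C$. Any other cycle can be joined to $C$ by two disjoint paths, one possibly trivial, so it is the difference of two $C$-paths. This proves the first statement. For the second, choose $C$ with $\psi(C)\ne0$. By Menger's theorem every edge outside $C$ lies on a $C$-path, and $\psi$ cannot vanish on both of the cycles that this path forms.
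\end{proof}

\section{Reversal classes and separating cycles}\label{sec:reversal}
We first put coordinates on $\T$. They are a form of the linear equivalence of rotor configurations studied in \cite{Tot18}, and similar invariants appear in \cite{HP}. Choose an element $s(d)\in A$ for each dart $d$, in such a way that
\[s(d^+)=s(d)+\partial d^+.\]
This is possible because $\Delta v=0$ in $A$. For a configuration $\rho$ with root $r$, put $S(\rho)=\sum_{v\ne r}s(\rho[v])$, and put $\beta_r(T)=S(T_r)$. A step of a chip from $u$ to $v$ adds $u-v$ to $S$, so
\[\beta_r(D_r(T))=\beta_r(T)+D.\]
In particular, $\beta_r\colon\T\to A$ is a bijection.

Put $\varphi(d)=s(\ov d)-s(d)$, and extend $\varphi$ additively to paths and to $H_1(G)$. Changing the root of $T$ from $x$ to $y$ reverses the path $\gamma_T(y,x)$ and nothing else, so
\[\beta_y(T)=\beta_x(T)+\varphi(\gamma_T(y,x)).\]
This gives the rule for changing the basepoint:
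\begin{equation}\label{eq:change}
\text{if }T'=D_x(T),\text{ then }T'=D'_y(T)\text{ for }D'=D+\varphi\big(\gamma_{T'}(y,x)-\gamma_T(y,x)\big).
\end{equation}

\begin{definition}
The \emph{reversal class} of a cycle $C$ is $\varphi(C)\in A$. We set $H=\varphi(H_1(G))$.
\end{definition}

In \eqref{eq:change} we always have $D'-D\in H$. So the orbits of $H$, which are the fibres of the introduction, do not depend on the basepoint, and neither does the action of $A/H$ on the set of fibres.

At each vertex of $C$, turn a rotor from the outgoing dart of $C$ to the reverse of the incoming dart. The contributions $\partial d$ of the darts of $\ov C$ cancel, leaving
\begin{equation}\label{eq:right}
\varphi(C)=\sum_{d\text{ on the right of }C}\partial d.
\end{equation}

\begin{lemma}\label{lem:homology}
Let $T\in\T$, and orient each edge outside $T$. For every $Z\in H_1(G)$,
\[\varphi(Z)=\sum_{f\notin T}\big(Z\cdot C_f(T)\big)\,\partial f.\]
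Thus $\varphi$ descends to $H_1(\Sigma)$ and vanishes on separating cycles. If $G$ has one face, then $H=A$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is a cycle. By \eqref{eq:right}, $\varphi(Z)=\sum\iota_Z(d)\,\partial d$, where the sum has one dart for each edge. Subtracting from $\iota_Z$ the gradient of an integer function $h$ changes this sum by $\pm\Delta h$, which is zero in $A$. Choose $h$ so that the result vanishes on $T$. Its value on $f\notin T$ is then its sum around $C_f(T)$, namely $Z\cdot C_f(T)$.

The classes $\partial f$ with $f\notin T$ generate $A$, because the sum of $\partial d$ over a fundamental cut of $T$ is zero in $A$. If there is one face, then $H_1(G)=H_1(\Sigma)$, and unimodularity shows that each of these generators lies in $H$.
\end{proof}

By the description of unicycle orbits in \cite{Tot18}, the cycles with $\varphi(C)=0$ are the reversible cycles of \cite{CCG}. The next lemma is thus a version of \cite[Proposition~6 and Lemma~8]{CCG}. We give a direct proof, by a decomposition into cuts and cycles of the kind used in \cite{BW,Tot26}. Let $z_C(d)=\iota_C(d)$ if both ends of $d$ lie on $C$, and $z_C(d)=0$ otherwise. So $z_C$ is $\pm1$ on crossing chords and zero elsewhere.

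\begin{lemma}\label{lem:chords}
Let $C$ be a cycle with $\varphi(C)=0$.
\begin{enumerate}[(a)]
\item Every witness for $C$ is a crossing chord.
\item At each vertex of $C$, equally many crossing chords end on the left and on the right.
\item $C\cdot W=\sum_{d\in W}z_C(d)$ for every cycle $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:right}, $\sum_{d\in R}\partial d=\Delta h$ for an integer function $h$. Sum the coefficients of both sides over a set $\{h\ge k\}$. We find that the numbers
\[h(\text{tail of }d)-h(\text{head of }d)-\iota_C(d)\]
have sum zero as $d$ ranges over the darts leaving that set. Each is nonnegative, so each is zero. Thus whenever $h$ decreases along a dart, it decreases by exactly one and the dart lies in $R$. In particular $h$ is constant on $C$, say zero. Every descent of $h$ starts on $C$, so by connectedness $h$ takes no values other than $0$ and $-1$.

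Let $U=\{h=-1\}$. Every dart entering $U$ lies in $R$, and the sum of $\partial d$ over these darts is $\Delta h$. The set $R_0$ of remaining darts of $R$ therefore satisfies $\sum_{d\in R_0}\partial d=0$. Their tails are on $C$, so their heads are too. A path that leaves $C$ on the right and goes to a vertex off $C$ must then enter $U$, and it can leave $U$ only by returning to $C$ on the right. This proves (a). Part (b) is the equation $\sum_{d\in R_0}\partial d=0$, after cancelling pairs $d,\ov d$. Part (c) holds because $W$ enters and leaves $U$ equally often.
\end{proof}

\section{Walls in the sandpile group}\label{sec:walls}
Throughout this section $G$ is simple, $e$ is a dart from $y$ to $x$, and rotor configurations have root $x$.

\para{Popping cycles} We use Wilson's cycle popping \cite{Wil}, in the form adapted to rotors in \cite{GLPZ}. If $\rho$ contains a directed cycle, \emph{pop} it by replacing each of its darts $d$ with $d^-$. This does not change $S(\rho)$, since $\sum\partial d=0$ around a cycle. Popping cannot go on forever: if a vertex were popped infinitely often then so would be all its neighbours, whereas $x$ is never popped. We therefore arrive at a tree $T$ with $\beta_x(T)=S(\rho)$. Any path of rotors of $\rho$ that leads to $x$ is left untouched.

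\para{The wall of an edge} Consider the group
\[\wt A=\Div^0(G)/\langle\Delta v: v\ne x,y\rangle.\]
It is infinite, while its quotients $\wt A/\langle\Delta y\rangle=A$ and $\wt A/\langle\partial e\rangle=\Pic^0(G/e)$ are finite. So $\Delta y$ and $\partial e$ have infinite order in $\wt A$. For darts with tail different from $x$ and $y$, lift the elements $s(d)$ to $\wt A$ so that the relation $s(d^+)=s(d)+\partial d^+$ still holds. Lift $s(e)$ arbitrarily. This lifts $S(\rho)$ to an element $\wt S(\rho)\in\wt A$ whenever $\rho[y]=e$. The \emph{wall} is the set
\[\Omega=\{\wt S(\rho):\rho[y]=e\}.\]
Popping also preserves $\wt S$, so $\Omega=\{\wt S(T_x):T\in\T,\ e\in T\}$.

A \emph{chain} in $A$ or $\wt A$ is a sequence in which each difference of consecutive terms has the form $\partial d$ for a dart $d$.

\begin{lemma}\label{lem:wall}
Let $\eta_0,\dots,\eta_k$ be a chain in $\wt A$ such that $\delta=\eta_k-\eta_0$ has infinite order. Then $\eta_i+j\delta\in\Omega$ for some $i$ and some $j\in\Z$.
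\end{lemma}
\begin{proof}
Given a configuration with $\rho[y]=e$, route a chip from a vertex $v$ until it reaches $x$ or $y$. This adds $v-x$ or $v-y$ to $\wt S$, so
\begin{equation}\label{eq:monotone}
\Omega+(v-x)\subseteq\Omega\cup(\Omega+\partial e).
\end{equation}
Hence $\Omega$ maps onto the finite group $\Pic^0(G/e)$. The order of this group is the number of spanning trees of $G$ containing $e$, so the map is a bijection. Each $\eta\in\wt A$ can therefore be written uniquely as $\sigma+\kappa(\eta)\,\partial e$ with $\sigma\in\Omega$ and $\kappa(\eta)\in\Z$. By \eqref{eq:monotone}, adding $v-x$ increases $\kappa$ by $0$ or $1$. Consequently adding any $\partial d$ changes $\kappa$ by at most one.

The elements $\eta_i+j\delta$ form a doubly infinite chain. Some multiple of $\delta$ is a nonzero multiple of $\partial e$, so $\kappa$ takes both signs along this chain. It must then take the value zero.
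\end{proof}

Our first application says that adjacent basepoints never disagree on every tree.

\begin{lemma}\label{lem:agree}
For every $D\in A$ there is a tree $T$ with $D_x(T)=D_y(T)$.
\end{lemma}
\begin{proof}
Let $d_1,\dots,d_k$ be the darts other than $e$ with tail $y$. Since $G$ is simple, their heads are distinct from each other and from $x$. For $0\le j\le k$, let $\rho_j$ contain $e$, the darts $\ov d_i$ for $i\le j$, and the darts $(\ov d_i)^-$ for $i>j$, with the other rotors independent of $j$. Put $\sigma_j=\wt S(\rho_j)$. Then $\sigma_j=\sigma_{j-1}+\partial\ov d_j$ and $\sigma_k+\partial\ov e=\sigma_0-\Delta y$. So $\sigma_0,\dots,\sigma_k,\sigma_0-\Delta y$ is a chain.

Translate this chain by a lift of $D$ and apply Lemma~\ref{lem:wall}. For some $j$, the class $S(\rho_j)+D$ lies in the image of $\Omega$. Popping $\rho_j$ gives a tree $T$ such that both $T$ and $D_x(T)$ contain $e$. Now apply \eqref{eq:change}.
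\end{proof}

\para{Chains that avoid the wall} For a path $Q$ from $y$ to $x$, let
\[X(Q)=\{\beta_x(T):\gamma_T(y,x)=Q\}.\]
These sets partition $A$, and $X(e)$ is the image of $\Omega$. By popping, $X(Q)$ is also the set of values $S(\rho)$ over all configurations $\rho$ containing $Q$. We can turn the rotors off $Q$ one step at a time, so any two elements of $X(Q)$ are joined by a chain in $X(Q)$. The following relation lets us pass between different paths.

\begin{definition}
Two paths $Q,Q'$ from $y$ to $x$ are \emph{adjacent} if there is exactly one common vertex $v$ that they leave along different darts $f,f'$, and if one of the two intervals strictly between $f$ and $f'$ in the cyclic order at $v$ contains no dart with head on $Q\cup Q'$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $J$ be a subgroup of $A$, and call a path $Q$ from $y$ to $x$ \emph{live} if $\varphi(Q-e)\notin J$. Suppose that $D\in A$ satisfies the following conditions.
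\begin{enumerate}[(i)]
\item For every $T\in\T$, we have $\varphi\big(\gamma_{D_x(T)}(y,x)-\gamma_T(y,x)\big)\in J$.
\item For some $T\in\T$, there is a sequence of live paths that begins with $\gamma_T(y,x)$ and ends with $\gamma_{D_x(T)}(y,x)$, in which consecutive paths are adjacent.
\end{enumerate}
Then $\langle D,e\rangle=0$.
\end{proposition}
\begin{proof}
Let $Q$ and $Q'$ be adjacent. After interchanging them if necessary, the darts $f,d_1,\dots,d_k,f'$ are consecutive at $v$, and the heads of the $d_i$ are off $Q\cup Q'$. These heads are distinct because $G$ is simple. Choose a configuration $\rho$ containing $Q$, all of $Q'$ except $f'$, and the darts $(\ov d_i)^-$. Form $\rho'$ by replacing $f$ with $f'$ and each $(\ov d_i)^-$ with $\ov d_i$. Then $\rho'$ contains $Q'$, and
\[S(\rho')-S(\rho)=\partial f'+\sum_i(\partial d_i+\partial\ov d_i)=\partial f'.\]
So a chain can pass directly from $X(Q)$ to $X(Q')$.

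Let $N$ be the union of the sets $X(Q)$ over all live paths. It is disjoint from $X(e)$, and $N+D=N$ by (i). By (ii), there is a chain in $N$ from $\beta_x(T)$ to $\beta_x(T)+D$. Lift it to a chain $\eta_0,\dots,\eta_k$ in $\wt A$, and put $\delta=\eta_k-\eta_0$. Every $\eta_i+j\delta$ maps into $N$, so none lies in $\Omega$. By Lemma~\ref{lem:wall}, $\delta$ has finite order. Thus $D$ is represented by a divisor that is a rational combination of the $\Delta v$ with $v\ne x,y$. This divisor is $\Delta h$ for a function with $h(x)=h(y)=0$.
\end{proof}

\section{Rerouting paths and basepoint-independence}\label{sec:rerouting}
To use Proposition~\ref{prop:criterion}, we need to move between two given paths. A \emph{detour} of a path $Q$ replaces a subpath $P_1$, say from $v$ to $z$, with a different path $P_2$ that meets $Q$ only in $v$ and $z$.

\begin{lemma}\label{lem:detours}
If $Q$ and $Q'$ are paths from $y$ to $x$, then $Q$ can be transformed into $Q'$ by a sequence of detours within the graph $Q\cup Q'$.
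\end{lemma}
\begin{proof}
Follow $Q'$ from the point where it first departs from $Q$ until it next meets $Q$. Taking this detour lengthens the initial segment shared with $Q'$, and we repeat.
\end{proof}

We will be able to break a detour into adjacent steps when the cycle $P_1-P_2$ is separating. Basepoint-independence will only tell us that this cycle has zero reversal class, which is a weaker condition. A careful choice of tree closes the gap.

\begin{lemma}\label{lem:tree}
Let $G$ be simple, and let $e$ lie on a nonseparating cycle. Then there is a spanning tree $T$ omitting $e$ such that $\varphi(C_e(T))\ne0$, and such that every fundamental cycle $Z$ of $T$ with $\varphi(Z)=0$ is separating.
\end{lemma}
\begin{proof}
Let $C$ be a shortest nonseparating cycle through the edge $e$. Deleting $e$ leaves a path $Q$ with vertices $q_0,\dots,q_k$, in order along $C$. Let $f$ be a chord of $C$, directed from $q_j$ to $q_i$ with $i<j$. It splits $C$ into a cycle $C_f$ contained in $Q\cup f$ and a cycle through $e$. The latter is shorter than $C$ because $G$ is simple, so it is separating. Thus $C_f$ is homologous to $C$ in $\Sigma$. In particular $\iota_C(f)=C\cdot C_f=0$. So $C$ has no crossing chord, and $\varphi(C)\ne0$ by Lemma~\ref{lem:chords}(a).

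Order the vertices of $G$ starting with $q_0,\dots,q_k$, so that every vertex after the first has an earlier neighbour. Define a tree $T$ rooted at $q_0$ as follows. The parent of $q_i$ is $q_{i-1}$, and the parent of a vertex off $Q$ is its earliest neighbour. Then $C_e(T)=\pm C$.

Suppose that $Z$ is a nonseparating fundamental cycle of $T$ with $\varphi(Z)=0$. By Lemma~\ref{lem:chords}(a), it has a crossing chord. No chord of $Z$ lies in $T$, so Lemma~\ref{lem:chords}(c) gives $z_Z(f)=Z\cdot C_f(T)$ for all $f\notin T$. Hence $z_Z$ takes the same value $\varepsilon=Z\cdot C$ on every dart outside $T$ from $q_j$ to $q_i$ with $i<j$. One such dart lies along $e$.

Let $a$ be the earliest vertex incident to a crossing chord of $Z$. By Lemma~\ref{lem:chords}(b), there are darts from $a$ to later vertices $b$ and $b'$ on which $z_Z$ is $+1$ and $-1$ respectively. Since $G$ is simple, $b\ne b'$. If $b$ is off $Q$, then its parent precedes $a$, so the tree edge from $b$ to its parent straddles $a$ in our order. The same holds for $b'$. Now $Z\cap T$ consists of two increasing paths starting at the earliest vertex of $Z$. One of them contains $a$ and so has no edge straddling $a$, and the other has at most one. Therefore at least one of $b,b'$ lies on $Q$.

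It follows that $a$ lies on $Q$ and that $\varepsilon\ne0$. Then $e$ is a crossing chord of $Z$, so $a=q_0$. No edge straddles $q_0$, so both $b$ and $b'$ lie on $Q$. But then $z_Z$ equals $-\varepsilon$ on both of our darts from $a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $G$ be simple, let $e$ be a dart from $y$ to $x$, and let $Q$ be a path from $y$ to $x$ with $\varphi(Q-e)\ne0$. Let $Q'$ be obtained from $Q$ by a detour for which $Z=P_1-P_2$ is separating. Then there is a sequence of paths $Q''$ from $y$ to $x$, beginning with $Q$ and ending with $Q'$, in which consecutive paths are adjacent and every term satisfies $\varphi(Q''-e)\ne0$.
\end{lemma}
\begin{proof}
Let $P_1$ and $P_2$ run from $v$ to $z$, and let $P_0$ be the path obtained by removing $P_1$ from the cycle $Q-e$. The cycle $Z$ divides $\Sigma$ into two parts. Call the one containing $P_0$ the \emph{outside}, and the other the \emph{inside}.

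Let $f_0$ and $f_{m+1}$ be the first darts of $P_1$ and $P_2$. Let $f_1,\dots,f_m$ be the inside darts at $v$ whose heads lie on $Z$, in the order in which they are met when we sweep from $f_0$ to $f_{m+1}$. The other inside darts at $v$ have heads off $Z\cup P_0$. Let $Q_j$ be the path that follows $Q$ to $v$, crosses $f_j$, continues along $P_1$ or $P_2$ to $z$, and then follows $Q$ to $x$. Thus $Q_0=Q$ and $Q_{m+1}=Q'$.

\emph{Discard} $f_j$ if its head is interior to $P_1$ and some $f_i$ with $i<j$ has its head further along $P_1$. Symmetrically, discard $f_j$ if its head is interior to $P_2$ and some $f_i$ with $i>j$ has its head further along $P_2$. The darts $f_0$ and $f_{m+1}$ are retained. We claim that the paths $Q_j$ belonging to retained darts form the required sequence.

\para{Consecutive paths are adjacent} Let $f_a$ and $f_b$ be consecutive retained darts, and let $a<j<b$. We must show that the head $w$ of $f_j$ is off $Q_a\cup Q_b$. By symmetry, assume that $w$ is interior to $P_1$. Among the darts $f_i$ with $i<j$ and head on $P_1$, choose the one whose head is furthest along. That head is beyond $w$. Moreover $f_i$ is retained, so $i\le a$. If the head of $f_a$ or of $f_b$ is interior to $P_1$, it is at least as far along as the head of $f_i$, since otherwise that dart would have been discarded. So neither $Q_a$ nor $Q_b$ visits $w$.

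\para{The reversal classes are nonzero} We have $\varphi(Q'-e)=\varphi(Q-e)\ne0$, since $Z$ is separating. Suppose that $f=f_j$ is retained, with $1\le j\le m$, and that the cycle $C=Q_j-e$ has $\varphi(C)=0$. By symmetry, assume that the head $u$ of $f$ lies on $P_1$. Let $P$ be the part of $P_1$ from $v$ to $u$, and let $Z_1=P-f$. Then $\varphi(Z_1)=\varphi(Q-e)\ne0$, so $Z_1$ is nonseparating.

The path $P_0$ is outside $Z$ at both ends, and $f$ is inside at both ends. So $\Theta=P_0\cup Z\cup f$ is a planar ribbon subgraph with four faces. Two are inside $Z$: the face $F_1$ bounded by $Z_1$, and a face $F_2$. The other two are $O_1$, bounded by $P_0\cup P_1$, and $O_2$, bounded by $P_0\cup P_2$. Every dart outside $\Theta$ with tail on $\Theta$ starts in one of these faces. The cycle $C$ has $F_1$ and $O_1$ on one side, and $F_2$ and $O_2$ on the other.

Follow a witness for $Z_1$ from its end in $F_1$ until it first returns to $\Theta$. It returns in a different face, which must be $F_2$ because $Z$ is separating. If an end of the resulting path is interior to $P$ or to $P_2$, prolong it along $P$ or $P_2$ to $v$. We obtain a witness for $C$. By Lemma~\ref{lem:chords}(a), it is a single edge, and no prolongation took place. Its end in $F_1$ is therefore $v$ or $u$. Since it is not parallel to $f$, its end in $F_2$ is a vertex of $P_1$ beyond $u$; in particular $u\ne z$. It cannot start at $v$, because then $f$ would have been discarded. So $C$ has a crossing chord with an end at $u$ in $F_1$.

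By Lemma~\ref{lem:chords}(b), another crossing chord of $C$ ends at $u$ on the opposite side, hence in $F_2$. Its other end is inside $Z$ and across $C$, hence in $F_1$. The only vertex of $C$ available for that end is $v$. This chord is parallel to $f$, contradicting simplicity.
\end{proof}

These are all the ingredients of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Rightarrow$) Suppose that $D$ acts independently of the basepoint. It suffices to show that $\langle D,e\rangle=0$ for each dart $e$, say from $y$ to $x$, in an essential block $B$. We apply Proposition~\ref{prop:criterion} with $J=0$. Condition (i) holds by \eqref{eq:change} and freeness of the action.

By Lemma~\ref{lem:ears}, applied to $H_1(B)\to H_1(\Sigma)$, the edge $e$ lies on a nonseparating cycle. Take $T$ from Lemma~\ref{lem:tree}, and put $T'=D_x(T)$. For any dart $f$ of $T'$ outside $T$, applying \eqref{eq:change} to the two ends of $f$ gives $\varphi(C_f(T))=0$. By the choice of $T$, this cycle is separating. Such cycles generate $H_1(T\cup T')$, so every cycle of $T\cup T'$ is separating. The path $\gamma_T(y,x)$ is live, and Lemma~\ref{lem:detours} joins it to $\gamma_{T'}(y,x)$ by detours within $T\cup T'$. Applying Lemma~\ref{lem:sweep} to each detour in turn gives condition (ii).

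($\Leftarrow$) It suffices to treat $D\in\Pic^0(B)$ for one inessential block $B$. Fix a tree $T$ and a root $r$, and let $Y$ be the set of spanning trees that agree with $T$ outside $B$. Then $|Y|=|\Pic^0(B)|$.

Let $T'\in Y$, and suppose that $T_r$ and $T'_r$ differ at a vertex $v$. Both rotors at $v$ are then darts of $B$, so their edges lie on a common cycle of $B$, which is separating. Every dart at $v$ outside $B$ leads into a component $U$ of $G-v$ disjoint from $B$. The darts from $v$ into $U$ all lie on one side of our cycle, since otherwise there would be a witness through $U$. The sum of $\partial d$ over them is $-\Delta 1_U$, which is zero in $A$. Thus only darts of $B$ contribute to $s(T'_r[v])-s(T_r[v])$.

This shows that $\beta_r(Y)\subseteq\beta_r(T)+\Pic^0(B)$, and equality holds by counting. Hence $D_r(T)\in Y$, so all cycles of $T\cup D_r(T)$ lie in $B$. Since $\varphi$ vanishes on $H_1(B)$, \eqref{eq:change} shows that $D_r(T)=D_{r'}(T)$ for every vertex $r'$.
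\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $G$ is nonplanar, its only block is essential, which gives the first statement. A transitive abelian permutation group is its own centralizer. So if $\pi$ commutes with $\Gamma$, then for each vertex $r$ we have $\pi=(D^r)_r$ for some class $D^r$. For adjacent vertices $x$ and $y$, Lemma~\ref{lem:agree} gives a tree with $(D^x)_y(T)=\pi(T)=(D^y)_y(T)$, so $D^x=D^y$. Thus all the $D^r$ are equal to a single class, which acts independently of the basepoint and is therefore zero.
\end{proof}

\section{Invariant partitions and alternating groups}\label{sec:alternating}
Proposition~\ref{prop:criterion} applies to any subgroup $J$. When every detour is already a step between adjacent paths, this lets us find all the partitions that $\Gamma$ preserves.

\begin{proposition}\label{prop:partitions}
Let $G$ be a 2-connected simple ribbon graph in which all neighbours of vertices of degree at least four have degree two. Then the $\Gamma$-invariant partitions of $\T$ are the partition into singletons and the partitions into orbits of the subgroups $J$ with $H\le J\le A$. In particular, $\Gamma$ is primitive if $G$ has one face.
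\end{proposition}
\begin{proof}
These partitions are invariant by \eqref{eq:change}. Conversely, take an invariant partition. For each root $r$, its parts are the orbits of a subgroup of $A$ under the action based at $r$. By Lemma~\ref{lem:agree}, adjacent roots give the same subgroup, so there is a single subgroup $J$ for all roots. By \eqref{eq:change}, if $T$ and $T'$ lie in the same part, then $\varphi(\gamma_{T'}(u,v)-\gamma_T(u,v))\in J$ for all $u,v$. In particular $\varphi(H_1(T\cup T'))\subseteq J$.

Suppose that $H\not\subseteq J$, and let $D\in J$. Let $e$ be any dart, from $y$ to $x$. We have just checked condition (i) of Proposition~\ref{prop:criterion}. By Lemma~\ref{lem:ears}, $e$ lies on a cycle whose reversal class is outside $J$. Extend the rest of that cycle to a spanning tree $T$. Then every path from $y$ to $x$ in $T\cup D_x(T)$ is live.

Suppose that two such paths $Q,Q'$ differ by a detour starting at $v$. Exactly three edges of $Q\cup Q'\cup e$ meet $v$. Consider the interval between the two outgoing darts that avoids the third edge. If $v$ has degree three, this interval is empty. Otherwise its darts have heads of degree two. These heads are off $Q\cup Q'$, because each vertex of $Q\cup Q'$ already meets two edges of $Q\cup Q'\cup e$. So $Q$ and $Q'$ are adjacent, and Lemma~\ref{lem:detours} gives condition (ii). Thus $\langle D,e\rangle=0$ for all $e$, which shows that $J=0$.
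\end{proof}

\para{Permutations with disjoint supports} For a dart $e$ from $y$ to $x$, define a permutation $\lambda_e$ of $\T$ by
\[\beta_x(\lambda_e(T))=\beta_y(T)-\varphi(e)=\beta_x(T)+\varphi\big(\gamma_T(y,x)-e\big).\]
It preserves every fibre, fixes every tree containing $e$, and satisfies
\begin{equation}\label{eq:conjugate}
\lambda_e^{-1}D_x\lambda_e=D_y\qquad\text{for all }D\in A.
\end{equation}
We do not claim that $\lambda_e\in\Gamma$. However, if $G$ is simple, then \emph{$\lambda_e$ preserves every orbit of $\Gamma$ on $\T\times\T$}. Indeed, by \eqref{eq:conjugate} it sends pairs of the form $(T,D_y(T))$ to pairs of the form $(T',D_x(T'))$. For fixed $D$, each of these two families lies in one orbit, and the families meet by Lemma~\ref{lem:agree}.

From now on, $G$ is obtained from a ribbon graph $G_0$ as in Theorem~\ref{thm:alt}. Each edge of $G_0$ becomes a path of length at least four, which we call a \emph{strand}. Let $K$ be the normal subgroup of $\Gamma$ that preserves every fibre. Since $A/H$ acts freely on the fibres, an element of $\Gamma$ that preserves one fibre lies in $K$.

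Consider a strand with vertices $x_0,\dots,x_L$. Let $e_p$ be the dart from $x_p$ to $x_{p-1}$, and write $\lambda_p=\lambda_{e_p}$. A spanning tree omits at most one edge of the strand, so the $\lambda_p$ have disjoint supports. The class $t=\partial e_p\in A$ does not depend on $p$. If $p<L$ and $T$ omits $e_p$, let $T^+$ be obtained from $T$ by adding $e_p$ and deleting $e_{p+1}$. This only turns the rotor at the leaf $x_p$, so
\begin{equation}\label{eq:slide}
T^+=t_r(T)\qquad\text{for every root }r\ne x_p.
\end{equation}

\begin{lemma}\label{lem:quotients}
For all $p$ and $q$, we have $\lambda_p^{-1}\lambda_q\in K$.
\end{lemma}
\begin{proof}
Let $p<L$ and $r=x_{p-1}$. We claim that $t_r\lambda_p=\lambda_{p+1}t_r$. By \eqref{eq:slide}, $t_r$ maps the trees omitting $e_p$ bijectively to those omitting $e_{p+1}$. So both sides agree with $t_r$ on trees containing $e_p$.

If $T$ omits $e_p$, then $\gamma_T(x_p,x_{p-1})-e_p$ and $\gamma_{T^+}(x_{p+1},x_p)-e_{p+1}$ are the same cycle. Let $c$ be its reversal class. Then $t_r\lambda_p(T)=c_r(T^+)$. Both this tree and $T^+$ omit $e_{p+1}$, so both contain $e_p$. By \eqref{eq:change}, $c_r(T^+)=c_{x_p}(T^+)=\lambda_{p+1}(T^+)$, proving the claim.

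Now \eqref{eq:conjugate} gives $\lambda_p^{-1}\lambda_{p+1}=(\lambda_p^{-1}t_r\lambda_p)\,t_r^{-1}=t_{x_p}t_r^{-1}\in\Gamma$. This element preserves the fibres, and the lemma follows by taking products and inverses.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $C$ be a nonseparating cycle containing the strand $x_0,\dots,x_L$, oriented along the darts $e_p$. There are a fibre $F$ and three indices $p\in\{1,2,3,4\}$, for each of which $F$ contains a tree $T$ with
\[\lambda_p(T)=(-\varphi(C))_{x_0}(T)\qquad\text{and}\qquad\lambda_p^2(T)\ne T.\]
\end{lemma}
\begin{proof}
Choose a spanning tree of $G_0$ for which $C$ is the fundamental cycle of our strand. Index the strands outside this tree by $j=1,\dots,k$, with ours first. Let $t_j$ be the class $t$ of the $j$th strand, and let $C_j$ be its fundamental cycle, oriented along its darts $e_p$. For $\nu\in\{1,2,3,4\}^k$, let $T(\nu)$ be the spanning tree of $G$ that omits the edge $e_{\nu_j}$ of the $j$th strand for each $j$. By \eqref{eq:slide} and Lemma~\ref{lem:homology}, for any vertex $r$ of $G_0$,
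\begin{equation}\label{eq:box}
\beta_r(T(\nu))=\text{constant}+\sum_j\nu_jt_j,\qquad \varphi(C_i)=\sum_j(C_i\cdot C_j)\,t_j.
\end{equation}
Let $a_i$ be the vector $(C_i\cdot C_j)_j$. Distinct fundamental cycles are disjoint or meet in a path, so its entries are $0$ or $\pm1$. Since $C=C_1$ is nonseparating, $C_i\cdot C_1\ne0$ for some $i$. In particular $2a_1$ is the difference of two distinct vectors in $\{1,2,3,4\}^k$, so $2\varphi(C)\ne0$ by injectivity of $\beta_r$.

Choose $\nu$ so that the six vectors $\nu+\alpha a_i$ and $\nu+\alpha a_i-a_1$, for $\alpha=0,1,2$, all lie in $\{1,2,3,4\}^k$. This is possible because each coordinate varies by at most three. By \eqref{eq:box}, the six trees lie in one fibre $F$. Put $\mu=\nu+\alpha a_i$ and $p=\mu_1$; this gives three different values of $p$. Since $C_1\cdot C_1=0$, the trees $T(\mu)$ and $T(\mu-a_1)$ both contain all of $C$ except $e_p$. By \eqref{eq:box} and \eqref{eq:change}, the second is obtained from the first by applying $-\varphi(C)$ at $x_0$, or equally at $x_{p-1}$. Hence $\lambda_p(T(\mu))=T(\mu-a_1)$, and $\lambda_p^2(T(\mu))=(-2\varphi(C))_{x_{p-1}}(T(\mu))\ne T(\mu)$.
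\end{proof}

Note that by \eqref{eq:box}, the root $x_0$ in this lemma can be replaced with any vertex of $G_0$.

\para{Identifying the group} We need the following part of Li's classification.

\begin{theorem}[{\cite[Theorem~1.1]{Li}}]\label{thm:Li}
Let $M$ be a primitive permutation group of degree $n$ containing a regular abelian subgroup $H$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $M$ contains the alternating group $A_n$.
\item $M$ is a subgroup of $\mathrm{AGL}_d(p)$, $\mathrm{P\Gamma L}_d(q)$, $M_{11}$, $M_{12}$, or $M_{23}$ in its natural action, of degree $p^d$, $(q^d-1)/(q-1)$, $11$, $12$, or $23$ respectively.
\item $n=m^\ell$ with $m\ge5$ and $\ell\ge2$, the group $M$ lies in $S_m\wr S_\ell$ in its product action, and $H=H_1\times\dots\times H_\ell$, where $H_i$ acts regularly on the $i$th coordinate and trivially on the others.
\end{enumerate}
\end{theorem}

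\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $M$ be the group induced by $K$ on a fibre, and let $n=|H|$ be its degree. Up to permutation isomorphism, $M$ does not depend on the fibre. Fix a vertex $r$ of $G_0$, and regard $H$ as a regular subgroup of $M$ through the action based at $r$. The $\Gamma$-translates of an $M$-invariant partition of a fibre form a $\Gamma$-invariant partition of $\T$. So $M$ is primitive by Proposition~\ref{prop:partitions}, and Theorem~\ref{thm:Li} applies.

We first exclude case (b). Take the fibre $F$ given by Lemma~\ref{lem:fibre} for some nonseparating cycle. On $F$, the permutations $\lambda_1,\dots,\lambda_4$ have disjoint supports, and three of them have order greater than two. Hence $n\ge9$. Let $\lambda_p$ and $\lambda_q$ be two of the four with the smallest supports in $F$. By Lemma~\ref{lem:quotients}, $\lambda_p^{-1}\lambda_q$ induces an element $g\in M$. It fixes at least $n/2$ points and has $g^2\ne1$.

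No group in (b) has such an element. A nontrivial affine map fixing at least half the points fixes a hyperplane over $\mathbb F_2$, so it is an involution. Nontrivial elements of $M_{11}$, $M_{12}$, and $M_{23}$ fix at most $3$, $4$, and $7$ points. A nontrivial element of $\mathrm{P\Gamma L}_2(q)$ fixes at most $\sqrt q+1$ points, which is less than $n/2$ when $n\ge9$. Finally, let $g\in\mathrm{P\Gamma L}_d(q)$ with $d\ge3$, and let $w$ be a point moved by $g$. A line through $w$ with two fixed points must contain $g(w)$. So $g$ fixes at most $(n-1)/q-1+(q-1)<n/2$ points.

Next suppose that (c) holds. Join two trees when their values under $\beta_r$ differ by a nonzero element of some $H_i$. This makes each fibre a Hamming graph, with automorphism group $S_m\wr S_\ell$. The graph on $\T$ is preserved by the action of $A$ based at $r$. It is preserved by $K$ on one fibre, and hence on all of them, since $K$ is normal. It is therefore $\Gamma$-invariant, so each $\lambda_e$ acts on each fibre as an element of $S_m\wr S_\ell$.

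A nontrivial element of $S_m\wr S_\ell$ moves at least $2n/m$ points, and one that permutes the coordinates nontrivially fixes at most $n/m$. So two nontrivial elements with disjoint supports both lie in $(S_m)^\ell$. They must then both act on one and the same coordinate only, since otherwise their supports would meet. Applying this to the permutations in Lemma~\ref{lem:fibre}, we find that $\varphi(C)\in H_1\cup\dots\cup H_\ell$ for every nonseparating cycle $C$. The same is trivially true for separating cycles. Choose $C$ with $\varphi(C)\ne0$, say $\varphi(C)\in H_1$. The two cycles formed by any $C$-path have reversal classes in $H_1\cup\dots\cup H_\ell$ that differ by $\varphi(C)$, so both classes lie in $H_1$. By Lemma~\ref{lem:ears}, $H=H_1$, a contradiction.

Thus $M\supseteq A_n$, and the commutator subgroup $K'$ is a subgroup of $\prod_F\Alt(F)$ that surjects onto each factor. Since $A_n$ is nonabelian and simple, $K'$ is a direct product of full diagonal subgroups over some partition of the set of fibres \cite[p.~328]{Scott}. Suppose that two fibres belong to the same diagonal. As $n\ge9$, every automorphism of $A_n$ is induced by $S_n$, so a tree in the first fibre has the same stabilizer in $K'$ as a tree in the second. Partition $\T$ according to stabilizers in $K'$. This partition is $\Gamma$-invariant, since $K'$ is normal in $\Gamma$. It is not the partition into singletons, yet each part meets each fibre at most once. This contradicts Proposition~\ref{prop:partitions}. Hence $K'=\prod_F\Alt(F)$.

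If $G$ has one face, then $H=A$ by Lemma~\ref{lem:homology}, so $\T$ is a single fibre and $\Gamma\supseteq\Alt(\T)$.
\end{proof}

\end{document}
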